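\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\Tmix}{T_{\rm mix}^{(n)}}

\title{A short proof of the mixing time bounds for oriented kinetically constrained spin models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an oriented kinetically constrained spin model, such as the North-East model, in a $d$-dimensional box of side $n$. Chleboun and Martinelli proved that if the spectral gap is bounded away from zero, then the mixing time lies between $Cn$ and $C'n\log n$. We give a one-page proof. The spectral gap is applied once, to a single spin, and the upper bound follows from a coupling and a union bound. One further induction removes the logarithm. This recovers a recent result of Chleboun, in the form that the mixing time is at most $C_d\,n$ times the relaxation time, with $C_d$ depending only on the dimension.
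\end{abstract}

\maketitle

\section{Introduction}

In a kinetically constrained spin model (KCM), each site of a graph carries a spin equal to $0$ or $1$ and attempts, at rate one, to replace it by a fresh Bernoulli$(p)$ variable. The attempt succeeds only if suitable other sites are at $0$. The equilibrium is thus a product measure, and all the difficulty lies in the dynamics. Physicists use these systems as models of glasses (see \cite{RS}), and the book \cite{HT} surveys their mathematical theory.

We are concerned with \emph{oriented} models, in which a site is constrained only by sites lying below it. The standard example is the North-East model, where both the southern and the western neighbour must be at $0$. Its spectral gap is bounded away from zero whenever $p$ is below the threshold of oriented percolation \cite{CMRT}. Motivated by a shape conjecture of Kordzakhia and Lalley \cite{KL}, Chleboun and Martinelli \cite{CM} showed that a uniformly positive gap places the mixing time of an oriented model in a box of side $n$ between $Cn$ and $C'n\log n$. The logarithm was removed for small $p$ by Hartarsky and Toninelli \cite{HfT}, and under the gap assumption alone by Chleboun \cite{Ch}. Building on the latter work, Lin and Smith \cite{LS} have proved cutoff and the shape conjecture for the North-East model.

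The proof in \cite{CM}, whose plan is also followed in \cite[Theorem 7.5]{HT}, brings one hyperplane at a time to equilibrium. It bounds the waiting time for an update by the Feynman--Kac formula and an estimate on the spectrum of a perturbed generator, and then carries the error from each hyperplane to the next through auxiliary measures. The proof in \cite{Ch} couples the process with a stationary copy. It uses a hitting time theorem for reversible chains to bound the spectrum of a killed generator, and then sums over backward space-time paths which witness a failure to couple.

In this paper we prove the theorem of \cite{CM} with no perturbed or killed generator, no hitting time theorem, no propagation of errors and no sum over paths. We need only the coupling inequality and the $L^2$ decay given by the gap. Applied to a single spin, this decay says directly that a site of the stationary process is unlikely to wait long for an update. Give each hyperplane its own time window of length $O(\log n)$. Then, with high probability, every site of the stationary process is updated during its window, and this forces all initial configurations to coalesce. Section \ref{sec:linear}, which is not needed for this proof, obtains the linear bound of \cite{Ch} from the same lemma.

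The ingredients have precedents. The time windows come from \cite{CM} and the coupling from \cite{Ch}. The identity in Lemma \ref{lem:spin} expresses the known fact that a spin of an oriented model is at equilibrium once it has been updated \cite[Corollary 7.4]{HT}. The resulting link between persistence and autocorrelation appears, for East-like processes, in \cite[Appendix]{CFM}. Our contribution is to show that these suffice, and to replace the spectral and path arguments of \cite{Ch} by a single induction.

\section{Models and Results}

\subsection{Setting and notation}
Fix $d\ge1$ and $p\in(0,1)$. Let $\Lambda_n=\{1,\dots,n\}^d$ and $\Omega_n=\{0,1\}^{\Lambda_n}$, and let $\pi$ be the product Bernoulli$(p)$ measure on $\Omega_n$. We write $\|\cdot\|$ for the norm of $L^2(\pi)$. The \emph{height} of a site $x\in\Lambda_n$ is
\[
h(x)=\sum_{j=1}^d(x_j-1)\in\{0,\dots,d(n-1)\}.
\]

\begin{definition}[constraints]
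Set $x_*=(1,\dots,1)$ and $\cC_{x_*}=\emptyset$. For every other $x\in\Lambda_n$ fix a nonempty set
\[
\cC_x\subset\bigl\{x-\alpha:\ \alpha\in\{0,1\}^d,\ \alpha\ne0\bigr\}\cap\Lambda_n .
\]
The constraint at $x$ is $c_x(\eta)=\prod_{y\in\cC_x}(1-\eta_y)$, with $c_{x_*}\equiv1$.
\end{definition}

Thus $|\cC_x|\le 2^d$, and $h(y)<h(x)$ for all $y\in\cC_x$.

\subsection{Oriented KCMs and main result}
Attach to each site a Poisson clock of rate one, and to each of its rings a Bernoulli$(p)$ coin, all independent. A ring at $x$ at time $t$ is \emph{legal} if $c_x(\eta(t-))=1$. At a legal ring the spin at $x$ takes the value of the coin, and otherwise nothing happens. This defines a Markov chain $\eta(t)$ with generator
\[
\cL_nf=\sum_{x\in\Lambda_n}c_x\,\bigl(\pi_x(f)-f\bigr),
\]
where $\pi_x$ averages over the spin at $x$. The chain is reversible for $\pi$. It is irreducible, since the sites can be set to $0$ in order of increasing height. We write $\bbP_\eta$ and $\bbE_\eta$ for the process started at $\eta$, and $P_t=e^{t\cL_n}$.

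\begin{definition}[spectral gap]
The gap $\lambda=\lambda^{(n)}$ is the least nonzero eigenvalue of $-\cL_n$.
\end{definition}

Diagonalising $\cL_n$ gives $\|P_tf\|\le\|f\|$ for all $f$, and
\begin{equation}\label{eq:gap}
\|P_tf\|\le e^{-\lambda t}\|f\|\qquad\text{if }\pi(f)=0 .
\end{equation}

\begin{definition}[mixing time]
Let $\delta_n(t)=\max_{\eta}\|\bbP_\eta(\eta(t)\in\cdot)-\pi\|_{\rm TV}$ and
\[
\Tmix=\inf\{t>0:\ \delta_n(t)\le1/4\}.
\]
\end{definition}

By convexity, maximising over initial distributions gives the same $\delta_n(t)$. The following is the main theorem of \cite{CM}, with an explicit constant in the upper bound.

\begin{theorem}\label{th:main}
There is $C=C(p,d)>0$ such that, for all $n\ge2$,
\[
C\,n\le\Tmix\le\frac{d(d+2)}{\lambda^{(n)}}\;n\log n .
\]
In particular, if $\inf_n\lambda^{(n)}>0$, then $Cn\le\Tmix\le C'n\log n$ with $C,C'$ independent of $n$.
\end{theorem}

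The same method gives the following form of the linear bound of \cite{Ch}.

\begin{theorem}\label{th:linear}
For all $n\ge1$ and $t\ge5d(d+4)\,n/\lambda^{(n)}$ we have $\delta_n(t)\le2^{-n-4}$. In particular,
\[
\Tmix\le 5d(d+4)\,n/\lambda^{(n)}.
\]
\end{theorem}

\begin{remark}
Here $p$ enters only through the gap, whereas the estimates of \cite{Ch} use the smaller rate $\frac12\min(p,1-p)\inf_n\lambda^{(n)}$. The proof of the lower bound shows that $\delta_n(n/6)\to1$, so pre-cutoff under a uniform gap is recovered as well.
\end{remark}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

\begin{proof}[Proof of the lower bound]
Start with all spins equal to $1$. Let $m=\lceil n/2\rceil$ and
\[
B=\{(j,1,\dots,1):\ m\le j\le n\},\qquad\text{so that } m\le|B|\le n .
\]
For $x\in B$ fix sites $x^{(1)}=x,x^{(2)},\dots,x^{(m)}$ with $x^{(i+1)}\in\cC_{x^{(i)}}$. This is possible because the first coordinate drops by at most one at each step. The sites are distinct because their heights decrease.

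The spin at $x^{(i)}$ cannot turn to $0$ before the spin at $x^{(i+1)}$ has done so. Hence, if $\eta_x(t)=0$, the clocks at $x^{(m)},\dots,x^{(1)}$ have rung in this order during $[0,t]$. The expected number of such ordered $m$-tuples of rings is $t^m/m!\le(et/m)^m$, which is at most $(e/3)^m$ for $t\le n/6$. Considering the event that all spins in $B$ equal $1$, we get
\[
\delta_n(t)\ge1-n(e/3)^m-p^m\qquad\text{for all }t\le n/6 .
\]
The right side tends to $1$, so $\Tmix\ge n/6$ for large $n$. Each of the finitely many remaining chains has $\Tmix>0$, because $\delta_n$ is continuous and $\delta_n(0)\ge1/2$.
\end{proof}

The upper bound rests on the following lemma. Let $\rho_x$ be the time of the first legal ring at $x$, and put $F_{x,t}(\eta)=\bbP_\eta(\rho_x>t)$.

\begin{lemma}[Waiting time at a single site]\label{lem:spin}
For all $x\in\Lambda_n$ and $t\ge0$,
\[
\pi(F_{x,t})\le\|F_{x,t}\|\le e^{-\lambda t}.
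\]
\end{lemma}

\begin{proof}
The sites of height less than $h(x)$ evolve on their own, and they include $\cC_x$. So the times of the legal rings at $x$ depend neither on the initial spin at $x$ nor on the coins at $x$. Given these times, $\eta_x(t)$ equals $\eta_x$ if $\rho_x>t$, and otherwise it is a coin of mean $p$. For $\phi(\eta)=\eta_x-p$ this reads
\[
P_t\phi=\phi\,F_{x,t}.
\]
Since $F_{x,t}$ does not depend on $\eta_x$ and $\pi$ is a product measure, \eqref{eq:gap} gives
\[
\|\phi\|\,\|F_{x,t}\|=\|P_t\phi\|\le e^{-\lambda t}\|\phi\| .
\]
The first inequality of the lemma is Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of the upper bound]
Run the process $\eta(t)$ from an arbitrary configuration, and a stationary process $\sigma(t)$, with the same clocks and coins. We use one property of this coupling.
\begin{itemize}
\item[$(*)$] If the two processes agree on $\cC_x$ from time $s$ onwards, and $\sigma$ has a legal ring at $x$ at a time $t>s$, then they agree at $x$ from time $t$ onwards.
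\end{itemize}
Indeed, after time $s$ each ring at $x$ is legal for both processes or for neither, and the coins are shared.

Let $\Delta=\lambda^{-1}\log(4n^d)$. Let $G$ be the event that, for every $x$, the process $\sigma$ has a legal ring at $x$ in the window $\bigl(h(x)\Delta,(h(x)+1)\Delta\bigr]$. By stationarity, Lemma \ref{lem:spin} and a union bound,
\[
\bbP(G^c)\le n^de^{-\lambda\Delta}=1/4 .
\]
On $G$, property $(*)$ and induction on $h(x)$ show that the two processes agree at $x$ from time $(h(x)+1)\Delta$ onwards. In particular $\eta(dn\Delta)=\sigma(dn\Delta)$ on $G$. As $\sigma(dn\Delta)$ has law $\pi$, the coupling inequality gives $\delta_n(dn\Delta)\le1/4$. Finally, $4n^d\le n^{d+2}$ for $n\ge2$, so
\[
\Tmix\le dn\Delta\le d(d+2)\,\lambda^{-1}\,n\log n .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th:linear}}\label{sec:linear}

We keep the coupling, but let each site wait only for the sites which constrain it. By induction on the height, define $\tau_x$ as the time of the first legal ring of $\sigma$ at $x$ after $\max_{y\in\cC_x}\tau_y$, where $\max\emptyset=0$. These stopping times are the passage times of \cite{LS}, and a discrete version of them appears in \cite{Ch}. By $(*)$, the two processes agree at $x$ from time $\tau_x$ onwards. Therefore
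\begin{equation}\label{eq:tau}
\delta_n(t)\le\sum_{x\in\Lambda_n}\bbP(\tau_x>t).
\end{equation}
We bound these probabilities with a test function inserted, which is what allows the induction to close. Set
\[
\Delta=\lambda^{-1}\log8,\qquad t_k=2k\Delta,\qquad M=2^{d+2}.
\]

\begin{lemma}\label{lem:induction}
For all integers $k\ge0$, all $x\in\Lambda_n$ and all $g:\Omega_n\to[0,\infty)$,
\[
\bbE\bigl[g(\sigma(t_k));\,\tau_x>t_k\bigr]\le2^{-k}M^{h(x)}\|g\| .
\]
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$ the left side is at most $\pi(g)\le\|g\|$.

Suppose that $\tau_x>t_{k+1}$. As observed in \cite{Ch}, either $\tau_y>t_k$ for some $y\in\cC_x$, or else $\tau_x>t_k$ and $\sigma$ has no legal ring at $x$ in $(t_k,t_{k+1}]$. In the second case we retain only the absence of legal rings in the first half $(t_k,t_k+\Delta]$ of this interval. The Markov property at times $t_k$ and $t_k+\Delta$ gives
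\begin{equation}\label{eq:step}
\bbE\bigl[g(\sigma(t_{k+1}));\,\tau_x>t_{k+1}\bigr]
\le\sum_{y\in\cC_x}\bbE\bigl[P_{2\Delta}g(\sigma(t_k));\,\tau_y>t_k\bigr]
+\bbE\bigl[\tilde g(\sigma(t_k));\,\tau_x>t_k\bigr],
\end{equation}
where $\tilde g(\eta)=\bbE_\eta\bigl[P_\Delta g(\eta(\Delta));\,\rho_x>\Delta\bigr]$.

As in the usual estimate for walks on expanders \cite{AKS}, write $P_\Delta g=\pi(g)+r$. By \eqref{eq:gap} we have $\|r\|\le\|g\|/8$, and by Lemma \ref{lem:spin} we have $\|F_{x,\Delta}\|\le1/8$. Hence
\[
0\le\tilde g\le\pi(g)\,F_{x,\Delta}+P_\Delta|r|,\qquad\text{so}\qquad\|\tilde g\|\le\tfrac14\|g\| .
\]
Apply the induction hypothesis to the functions $P_{2\Delta}g$ and $\tilde g$. Since $|\cC_x|\le2^d$ and $h(y)\le h(x)-1$ on $\cC_x$, the right side of \eqref{eq:step} is at most
\[
2^{-k}\Bigl(2^dM^{h(x)-1}+\tfrac14M^{h(x)}\Bigr)\|g\|=2^{-k-1}M^{h(x)}\|g\| .\qedhere
\]
\end{proof}

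\begin{proof}[Proof of Theorem \ref{th:linear}]
Take $g\equiv1$ in Lemma \ref{lem:induction}. By \eqref{eq:tau} and $n\le2^{n-1}$, for all $t\ge t_k$,
\[
\delta_n(t)\le n^d\,M^{d(n-1)}\,2^{-k}\le2^{d(d+3)(n-1)-k}.
\]
For $k=d(d+4)n$ the exponent equals $-dn-d(d+3)\le-n-4$. Moreover $t_k\le5k/\lambda$, because $2\log8<5$.
\end{proof}

\begin{remark}
The upper bounds use only that $c_x$ is a function of the spins in a set $\cC_x$ of bounded size, and that some integer height with values in $[0,O(n)]$ is smaller on $\cC_x$ than at $x$. They therefore hold, with other constants, for all the oriented update families of \cite{Ch}. There one takes for $h(x)$ the number of steps in the longest chain which starts at $x$ and moves each time from a site $y$ to a site of $\cC_y$.
\end{remark}

\end{document}
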